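\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\C}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\Af}{{\bf A}}
\newcommand{\La}{\Lambda}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[The powers of the local monodromy]{The powers of the local monodromy\\ as explicit algebraic cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
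\maketitle

\section*{Introduction}

Let $X\to S$ be a proper, strictly semistable degeneration of relative dimension $d$, over a henselian discrete valuation ring or over a disk, with special fibre $Y=Y_0\cup\dots\cup Y_n$. Let $\gamma$ be the local monodromy and $N=\log\gamma$. Poincar\'e duality turns $N^i$ into a class $[N^i]\in H^{2d}(X_{\bar\eta}\times X_{\bar\eta})(d-i)$. For $i>0$ this class has the wrong twist to come from a cycle on the generic fibre. Kato suggested that it is nevertheless algebraic, in the following sense. Let $T$ be the special fibre of a resolution $Z$ of $X\times_SX$, and let $\tilde T^{(j)}$ be the disjoint union of the $j$--fold intersections of its components. With rational coefficients, one graded piece of $H^{2d}(T)(d-i)$ is
\begin{equation}\label{group}
\frac{\Ker\bigl(\rho:H^{2(d-i)}(\tilde T^{(2i+1)})\to H^{2(d-i)}(\tilde T^{(2i+2)})\bigr)}{\Img\rho}(d-i),
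\end{equation}
where $\rho$ is the alternating sum of restrictions. The monodromy--weight conjecture places $[N^i]$ in this group, and the conjectures of Tate and Hodge predict an algebraic representative.

Consani \cite{C} exhibited such representatives when $Y$ has at worst triple points. They consist of diagonal cycles, corrected by an exceptional cycle, and are found by requiring a correspondence diagram on the weight spectral sequence to commute. She conjectured that a description of this kind exists for all semistable singularities. In this paper we prove that conjecture, by means of a closed formula.

Take for $Z$ the standard semistable resolution, whose strata $T_\sigma$ are indexed by the chains $\sigma$ in $\{0,\dots,n\}^2$. For subsets $L\subset M$ of $\{0,\dots,n\}$ with the same minimum and the same maximum, form the chain
\begin{equation}\label{tau}
\tau(L,M)=\{(a,a):a\in L\}\cup\{(c,e):c<e\text{ consecutive in }M\}.
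\end{equation}
Let $\Gamma_{L,M}$ be the closure of the part of $T_{\tau(L,M)}$ lying over the diagonal of the open stratum $Y_M^\circ$ of $Y$. The variety $\Gamma_{L,L}$ is a copy of the diagonal of $Y_L=\bigcap_{a\in L}Y_a$, and the others are exceptional. Put
\begin{equation}\label{formula}
z_i=\sum_{|L|=i+1}\ \sum_M\ \sum_\sigma\ [\,\Gamma_{L,M}\subset T_\sigma\,],
\end{equation}
where $\sigma$ runs over the subchains of $\tau(L,M)$ that contain all its diagonal elements and exactly one element between any two consecutive ones. This is an effective cycle on $\tilde T^{(2i+1)}$, with all coefficients equal to $1$.

Our main result (Theorems~\ref{cocycle} and~\ref{main}) is that \emph{$\rho z_i=0$ in the integral Chow groups, and $z_i$ represents $N^i$}. This holds for all $i$ and $d$, for any number of branches, and in equal and mixed characteristic. Neither the monodromy--weight conjecture nor the Tate conjecture is used. With $(\gamma-1)^i$ in place of $N^i$ the result holds in integral cohomology, where the invariant cycle theorem is false in general \cite{AGZ}.

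We prove three complements. Over a disk or with finite residue field, a cocycle supported over the diagonal represents $N^i$ if and only if it satisfies one linear equation for each component of the $(i+1)$--fold intersections of $Y$ (Theorem~\ref{unique}). An integral representative exists on every resolution of $X\times_SX$ with strict normal crossings (Theorem~\ref{anymodel}). Finally, $(-1)^iz_i$ makes Consani's diagram commute as a diagram of integral Chow correspondences (Theorem~\ref{E1}). This last statement applies to crystalline cohomology too, but we do not prove the analogue of Theorem~\ref{main} for Hyodo--Kato cohomology.

After \cite{C}, the closest earlier work is that of Consani and Kim \cite{CK}. They formulate Kato's conjecture for $N$, show that it does not depend on the model, and prove it for degenerations arising from isolated quadratic singularities. T.~Saito \cite{S} and Yoshida \cite{Y} attach cycles on the strata to algebraic correspondences on the generic fibre, which covers the case $i=0$. With rational coefficients, Ayoub \cite{A} and Binda, Gallauer and Vezzani \cite{BGV} construct $N$ as a morphism of motives. That formalism is suited to abstract existence statements; the point here is the explicit, integral answer, and we do not use it.

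The proof has two ingredients. An equivariant endomorphism of the complex of nearby cycles is locally a polynomial in $\gamma$, so its lowest term can be read at generic points of strata (\S\ref{s2}, \S\ref{s5}). The cycle $z_i$ comes from a universal cocycle on $(\PP^1)^n$, and this allows one to lift it to a cohomology class (\S\ref{s3}, \S\ref{s4}). The universal complex is a compactified form of Beilinson's construction of the unipotent fundamental group \cite[\S3]{DG}, applied to ${\bf G}_m$.

\section{Notations and techniques from the theory of nearby cycles}\label{s1}

This section fixes the setting and lists the known results that we use. We treat two cases together.

(A) $S$ is the spectrum of a henselian discrete valuation ring with uniformizer $\varpi$ and residue field $k$. The scheme $X$ is proper over $S$, and Zariski locally \'etale over a hypersurface $x_0\cdots x_m=\varpi$ in $\Af^{d+1}_S$. We put $\La=\Z_\ell$, with $\ell$ invertible in $k$, and fix an element $\gamma$ of the inertia group whose tame character generates $\Z_\ell(1)$. Cycles are defined over $k$. Sheaves and cohomology are pro-\'etale, and are taken after strict henselization of $S$.

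(B) $S$ is a small disk with parameter $\varpi$, and $X\to S$ is projective, with the same local equations and with smooth components in the special fibre. We put $k=\C$ and $\La=\Z$, and $\gamma$ is parallel transport along the positive loop.

The choice of $\gamma$ trivializes the Tate twists, which we mostly omit. We write $\La_\Q=\La\otimes\Q$ and $\nu=\gamma-1$. For $I\subset[0,n]=\{0,\dots,n\}$ nonempty, put
\[
Y_I=\bigcap_{a\in I}Y_a,\qquad Y_I^\circ=Y_I\sm\bigcup_{c\notin I}Y_c,\qquad Y_{\ge j}=\bigcup_{|I|=j+1}Y_I .
\]
For a closed subset $V$, $\La_V$ is the constant sheaf on $V$ extended by zero.

Let $K_\Sigma$ be a diagram of complexes, covariant in the nonempty subsets $\Sigma$ of a finite ordered set. We write $\Tot K$ for its alternating \v Cech complex, with $K_\Sigma$ in column $|\Sigma|-1$ and \v Cech differential $\rho$, and $F^p$ for the sum of the columns $\ge p$. A map $\phi$ of index sets induces a filtered map $\Tot K\to\Tot K_{\phi(\cdot)}$. It is zero on the subsets on which $\phi$ is not injective, and carries the sign of the induced permutation on the others. The resolution $\La_Y\simeq\Tot\La_{Y_I}$ defines complexes $F^p\La_Y$, with $\gr^p=\bigoplus_{|I|=p+1}\La_{Y_I}[-p]$. The same notation applies to other normal crossings divisors.

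Let $\Psi$ be the complex of nearby cycles of $\La$ on $Y$. Kernels and images refer to the abelian category of complexes that become perverse after the shift $[d]$.

\begin{itemize}
\item[(N1)] The complexes $\Psi$ and $F^j\La_Y$ belong to this category, $\nu^{d+1}=0$ on $\Psi$, and
\[
\Ker\nu=\La_Y,\qquad \Ker\nu\cap\Img\nu^j=F^j\La_Y .
\]
If $\iota$ and $\jmath$ are the inclusions of $Y$ and of its complement, there is a distinguished triangle $\iota^*R\jmath_*\La\to\Psi\xrightarrow{\nu}\Psi$ (\cite{RZ}, \cite[\S2.2]{S}; case (B) follows by comparison, the local models being algebraic).
\item[(N2)] $\Psi[d]$ is self-dual, and the nearby cycle complex of $X\times_SX$ is $\Psi\boxtimes\Psi$ \cite[4.2, 4.7]{I}. Hence, by \cite[III, \S3]{SGA5}, cohomology with supports in the diagonal $\Delta$ is given by
\[
H^{2d+r}_\Delta(Y\times Y,\Psi\boxtimes\Psi)=\Hom(\Psi,\Psi[r]).
\]
For $r=0$ the endomorphism attached to a class $c$ acts on $H^*(X_{\bar\eta})$ by $\alpha\mapsto p_{2*}(p_1^*\alpha\cup c)$.
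\item[(N3)] On a regular scheme or a complex manifold, cohomology with supports in a closed subset of codimension $\ge c$ vanishes in degrees $<2c$ (in mixed characteristic, by \cite{Fj}).
\item[(N4)] If $d=1$, then $\nu(\alpha)=-\sum_x\operatorname{Tr}(\alpha\cup b_x)\,b_x$ on $H^1(X_{\bar\eta})$. Here $x$ runs over the nodes, and $b_x$ is the image of $1$ under $\La_x[-1]\to\La_Y\to\Psi$. This is the Picard--Lefschetz formula \cite[XV]{SGA7}.
\end{itemize}

We now recall the resolution (\cite[\S1.2]{S}; see also \cite{GS}). Let $x_a$ and $y_a$ be local equations of $Y_a$ on the two factors of $X\times_SX$, and put $x_{\le a}=x_0\cdots x_a$, $y_{\le b}=y_0\cdots y_b$. Let $\pi:Z\to X\times_SX$ be the blow-up of the product of the ideals $(x_{\le a},y_{\le b})$. Then $Z$ is strictly semistable, and its special fibre $T$ is the union of the strict transforms $T_{(a,b)}$ of the $Y_a\times Y_b$. The intersection $T_\sigma=\bigcap_{v\in\sigma}T_v$ is empty unless $\sigma$ is a \emph{chain} for the product order on $[0,n]^2$. For \v Cech signs we use the lexicographic order.

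Near a point at which the two factors have sets of branches $I$ and $J$, the map $\pi$ is a smooth base change of a toric modification of $\prod_Ix_a=\prod_Jy_b=\varpi$. Its charts are indexed by the maximal chains $\tau\subset I\times J$. They have coordinates $t_v$, $v\in\tau$, with $T_v=\{t_v=0\}$ and
\begin{equation}\label{chart}
x_a=\prod_{(a,b)\in\tau}t_{(a,b)},\qquad y_b=\prod_{(a,b)\in\tau}t_{(a,b)} .
\end{equation}
The ray $(a,b)$ of the fan is the cocharacter that scales $x_a$ and $y_b$. The walls are given by the vanishing of the orders of the functions $x_{\le a}/y_{\le b}$. The same construction resolves the product of two different degenerations.

\section{The monodromy operator as a class supported over the diagonal}\label{s2}

We show here that the powers of the monodromy have canonical lifts to the cohomology of $T$. Properness is not needed for the two results of this section.

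By (N1), $\Img\nu^j$ is supported on $Y_{\ge j}$. So $c\,\nu^j$ is defined for every locally constant function $c\in H^0(Y_{\ge j},\La)$.

\begin{lem}\label{end}
Every endomorphism of $\Psi$ that commutes with $\gamma$ can be written uniquely as $\sum_jc_j\nu^j$, with $c_j\in H^0(Y_{\ge j},\La)$.
\end{lem}

\begin{proof}
We first claim that $\Hom(F^j\La_Y,\La_Y)=H^0(Y_{\ge j},\La)$. The Gysin isomorphism gives
\[
\Hom\bigl(\La_{Y_I}[1-|I|],\La_{Y_J}[1-|J|]\bigr)=H^{-|I\sm J|-|J\sm I|}(Y_{I\cup J}),
\]
which vanishes unless $I=J$. Hence a morphism $F^j\La_Y\to\La_Y$ respects the filtration and is determined by its graded pieces. These are locally constant functions $c_I$ on the $Y_I$ with $|I|>j$. They commute with the connecting maps $\gr^p\to\gr^{p+1}[1]$, which are given by $\rho$. So the $c_I$ glue to a function on $Y_{\ge j}$, and the claim follows.

Suppose that $f$ commutes with $\nu$ and kills $\Ker\nu^j$. Then $f$ maps $\Ker\nu^{j+1}$ to $\Ker\nu=\La_Y$, and this map factors through the surjection $\nu^j:\Ker\nu^{j+1}\to F^j\La_Y$. By the claim there is a unique $c_j$ such that $f-c_j\nu^j$ kills $\Ker\nu^{j+1}$. Induction on $j$ concludes the proof.
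\end{proof}

Let $D\subset T$ be the inverse image of the diagonal of $Y$. We write $\pi:D\to Y$ for the projection, and $D_\sigma=D\cap T_\sigma$. Since $\pi$ is proper, $R\pi_*\Psi_Z=\Psi\boxtimes\Psi$. So the specialization $\La_T\to\Psi_Z$ and (N2) define a map
\[
\Phi:H^{2d}_D(T,\La)\to\End(\Psi).
\]

\begin{prop}\label{iso}
$\Phi$ is an isomorphism onto the group of endomorphisms that commute with $\gamma$.
\end{prop}

\begin{proof}
Let $|I|=m+1$. The fibre of $D$ over a point of $Y_I^\circ$ is a union of tori of dimension $2m+1-|\tau|$, indexed by the chains $\tau\subset I\times I$ that project onto both factors. Such a chain has at least $m+1$ elements, so $\dim D\le d$. Thus $D$ has codimension $\ge d+1$ in $Z$, and by (N3)
\[
H^{2d}_D(T,\La)=H^{2d}_D(T,\iota^*R\jmath_*\La).
\]
Moreover $H^{2d-1}_D(T,\Psi_Z)=\Hom(\Psi,\Psi[-1])=0$ by perversity. The triangle in (N1), for $Z$, identifies the group above with the $\gamma$-invariants of $H^{2d}_D(T,\Psi_Z)=\End(\Psi)$.
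\end{proof}

From now on we put
\[
[\nu^i]=\Phi^{-1}(\nu^i)\in H^{2d}_D(T,\La),\qquad [N^i]=\Phi^{-1}(N^i)\in H^{2d}_D(T,\La_\Q).
\]
By (N2) these classes specialize to correspondences that induce $\nu^i$ and $N^i$ on $H^*(X_{\bar\eta})$.

A \emph{cochain over the diagonal} is a family $z=(z_\sigma)$ with $z_\sigma\in CH_{d-i}(D_\sigma)$, indexed by the chains with $2i+1$ elements. Intersection with the Cartier divisors $T_v$ defines its coboundary $\rho z$ in $\bigoplus_{|\tau|=2i+2}CH_{d-i-1}(D_\tau)$. We say that a class in $H^{2d}_D(T)$ is \emph{represented by $z$} if it comes from an element of $H^{2d}_D(T,F^{2i}\La_T)$ whose image in
\[
H^{2d}_D(T,\gr^{2i})=\bigoplus_{|\sigma|=2i+1}H^{2(d-i)}_{D_\sigma}(T_\sigma)
\]
is the cycle class $\cl(z)$. We use the same words with rational coefficients, or without supports. A class represented by $z$ has the same image as $z$ in \eqref{group}.

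\section{Semistable degenerations with points of any multiplicity}\label{s3}

In this section we describe $D$ and prove that \eqref{formula} is a cocycle.

For $0\le c<n$, consider the rational function $x_{\le c}/y_{\le c}$. It is a morphism to $\PP^1$ wherever the local equations are defined on $Z$. If the same equations are used on both factors, its restriction to $D$ does not depend on them. We obtain a morphism
\[
u=(u_0,\dots,u_{n-1}):D\to P=(\PP^1)^n,
\]
and we put $u_{-1}=u_n=1$. By \eqref{chart}, for $c<e$,
\begin{equation}\label{bdry}
u_c=0\ \text{ on } D\cap T_{(c,e)},\qquad u_c=\infty\ \text{ on } D\cap T_{(e,c)} .
\end{equation}
We call $(c,e)$ an \emph{upper} vertex and $(e,c)$ a \emph{lower} vertex.

For $L=\{a_0<\dots<a_m\}$, let $\hat L=\{(a,a):a\in L\}$, and let $P_L\subset P$ be defined by $u_c=u_{c-1}$ for all $c\notin L$. On $P_L$ we have $u_c=1$ if $c<a_0$ or $c\ge a_m$, and the $u_c$ with $a_{j-1}\le c<a_j$ have a common value $s_j$. So $P_L\simeq(\PP^1)^m$, with coordinates $s_1,\dots,s_m$. Setting $s_0=s_{m+1}=1$, the divisor $P_{L\sm\{a_j\}}$ of $P_L$ is $\{s_j=s_{j+1}\}$.

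By \eqref{chart}, $(\pi,u)$ identifies the part of $D_{\hat L}$ over $Y_L^\circ$ with $Y_L^\circ\times P_L$. Let $W_L$ be its closure, which has pure dimension $d$ if it is not empty. In the same way, the part of $D_{\tau(L,M)}$ over $Y_M^\circ$ is a bundle with fibre $(\PP^1)^{|M|-|L|}$. Its closure $\Gamma_{L,M}$ therefore has dimension $d-m$.

A chain is \emph{alternating}, with base $L$, if it has the form
\[
(a_0,a_0)<v_1<(a_1,a_1)<v_2<\dots<v_m<(a_m,a_m)
\]
with all $v_j$ upper.

\begin{lem}\label{geom}
\begin{enumerate}
\item[(i)] $u$ induces a flat morphism $W_L\to P_L$.
\item[(ii)] Let $c\notin L$ and $L'=L\cup\{c\}$. The Cartier divisor $T_{(c,c)}$ on $W_L$ and the Cartier divisor $u^*P_L$ on $W_{L'}$ define the same cycle. In particular $W_L\cap T_{\hat L'}\subset W_{L'}$.
\item[(iii)] If $\sigma$ is alternating with base $L$, then $W_L$ and $T_\sigma$ meet properly in $T_{\hat L}$, and
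\[
W_L\cdot T_\sigma=\sum_{M:\ \sigma\subset\tau(L,M)}[\Gamma_{L,M}] .
\]
\item[(iv)] $\pi:\Gamma_{L,L}\to Y_L$ is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
The statements are local on $Y$ and compatible with smooth base change. After discarding the components that miss a given point, we may assume that $X$ is $x_0\cdots x_n=\varpi$ in $\Af^{n+1}_S$. Then $T_{\hat L}$ is a smooth toric variety, and $W_L$ is the closure of the subtorus
\[
O_L=\{x_c=y_c\text{ for all }c\notin L\},
\]
whose coordinates are $s_1,\dots,s_m$ and the $x_c$, $c\notin L$.

(i) A maximal chain through $\hat L$ is an independent choice of a maximal chain in each of the squares $[0,a_0]^2$, $[a_0,a_1]^2,\dots,[a_m,n]^2$. So $T_{\hat L}$ is a product of $m+2$ toric varieties. For $c\notin L$, the functions $x_c,y_c$ live on the factor whose interval contains $c$. The function $s_j=x_{\le a_{j-1}}/y_{\le a_{j-1}}$ lives on the factor of $[a_{j-1},a_j]$. Hence $W_L=W^0\times\dots\times W^{m+1}$, and $u$ is the product of the maps $s_j:W^j\to\PP^1$, $1\le j\le m$. These are flat, because they are dominant and $W^j$ is integral.

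(ii) The cocharacter $(c,c)$ lies in $O_L$. On a chart containing the vertex $(c,c)$, it scales $t_{(c,c)}$ and fixes the other coordinates. On such a chart $W_L$ is therefore the product of the $t_{(c,c)}$-axis with an integral scheme. It follows that $W_L\cap T_{(c,c)}$ is reduced, and is the closure of the image of $O_L$ in the torus of $T_{\hat L'}$. This image is the subtorus $x_c/y_c=1$ of $O_{L'}$, that is, $O_{L'}\cap u^{-1}P_L$.

It remains to see that $u^*P_L$ contains no divisor of $W_{L'}\sm O_{L'}$. Such a divisor is stable under $O_{L'}$. By (i), its image is dense in $P_{L'}$ or in a toric boundary divisor of $P_{L'}$. Neither of these is contained in $P_L$.

(iii) The intersection is the product of $W^0$, $W^{m+1}$ and the Cartier divisors $T_{v_j}\cap W^j$, so it is proper. We compute one of these divisors on the normalization of $W^j$, which is a toric variety. Put $a=a_{j-1}$, $b=a_j$. A cocharacter is given by the orders $\mu$ of $s_j$ and $\xi_c$ of $x_c$, $a<c<b$. Put $\lambda_c=\xi_{a+1}+\dots+\xi_c$ for $a\le c<b$, so that $\lambda_a=0$. The order of $x_{\le c}/y_{\le e}$ is $\mu+\lambda_c-\lambda_e$. Thus the fan is the subdivision of $\{\xi_c\ge0\}$ by the hyperplanes $\lambda_e-\lambda_c=\mu$.

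By \eqref{bdry} only the rays with $\mu>0$ contribute, and we normalize $\mu=1$. Such a point spans a ray exactly when it is determined by those of the equations $\lambda_e-\lambda_c=0$, $\lambda_e-\lambda_c=1$ that it satisfies. This happens exactly when the values of $\lambda$ are consecutive integers, that is, when $\xi$ is the characteristic function of a set $C$. The ray is then the sum of the vertices $(c,e)$ with $c<e$ consecutive in $\{a\}\cup C\cup\{b\}$. Along the corresponding divisor, $T_v$ has order $1$ if $v$ is one of these vertices, and order $0$ otherwise.

The open orbit of this divisor has coordinates $x_c/s_j$ ($c\in C$) and $x_c$ ($c\notin C$). They are restrictions of the characters $x_cy_{\le c}/x_{\le c}$ and $x_c$ of the orbit of $T_{\hat L}$ to which it maps. So the divisor maps birationally to its image, which thus has multiplicity one.

A choice of $C$ for each $j$ amounts to a set $M$ as in \eqref{tau}, and it contributes if and only if $\sigma\subset\tau(L,M)$. The corresponding component has dimension $d-m$, lies in $D_{\tau(L,M)}$, and has its generic point over $Y_M^\circ$. It is therefore $\Gamma_{L,M}$.

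(iv) By (iii), $\Gamma_{L,L}$ is the closure of a torus with coordinates $x_c$, $c\notin L$, whose dual basis consists of the cocharacters $(c,c)$. If $a_{j-1}<c<a_j$, then $(c,c)=(a_{j-1},c)+(c,a_j)$ modulo $(a_{j-1},a_j)$. The vertices $(a_{j-1},c)$ and $(c,a_j)$, the remaining $(c,c)$, and $\tau(L,L)$ form together a chain. So the embedding of the torus extends to a section $Y_L\to T_{\tau(L,L)}$, whose image is $\Gamma_{L,L}$.
\end{proof}

By (iii), the cochain \eqref{formula} can be written
\begin{equation}\label{short}
(z_i)_\sigma=\begin{cases}W_L\cdot T_\sigma&\text{if $\sigma$ is alternating with base $L$, $|L|=i+1$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{thm}\label{cocycle}
For every chain $\tau$ with $2i+2$ elements, $(\rho z_i)_\tau=0$ in $CH_{d-i-1}(D_\tau)$.
\end{thm}

\begin{proof}
We use freely that intersections with Cartier divisors commute \cite[\S2.4]{F}. We may assume that $\tau=\sigma\cup\{w\}$, where $\sigma$ is alternating with base $L$ and upper vertices $v_1,\dots,v_i$.

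Suppose that $w$ is not diagonal. On $W_L\cap T_\sigma$ we have $u_c=0$ for $a_0\le c<a_i$, and $u_c=1$ otherwise. By \eqref{bdry}, $W_L\cap T_\tau$ is empty unless $w$ is an upper vertex between some $(a_{j-1},a_{j-1})$ and $(a_j,a_j)$. In that case $\tau$ has exactly two alternating faces, obtained by omitting $w$ or $v_j$. These vertices are adjacent in $\tau$. So the two faces contribute $T_w\cdot T_{v_1}\cdots T_{v_i}\cdot[W_L]$ with opposite signs.

Suppose that $w$ is diagonal, and write the diagonal part of $\tau$ as $\hat L'$, with $L'=\{a_0<\dots<a_{i+1}\}$. There is exactly one $j$ for which $(a_{j-1},a_{j-1})$ and $(a_j,a_j)$ are adjacent in $\tau$. The alternating faces are obtained by omitting one of these two vertices. By Lemma~\ref{geom}(ii) they contribute, with opposite signs, the intersections of $T_{v_1}\cdots T_{v_i}\cdot[W_{L'}]$ with the divisors
\[
u^*\{s_{j-1}=s_j\}\qquad\text{and}\qquad u^*\{s_j=s_{j+1}\}.
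\]
Now $u$ maps $W_{L'}\cap T_\tau$ to the line of $P_{L'}$ on which all coordinates but $s_j$ vanish. Both divisors have degree one on that line, so the contributions cancel.
\end{proof}

\begin{ex}
For three components, write $ab$ for $(a,b)$. The cocycle $z_1$ consists of the three diagonals $\Gamma_{ab,ab}\subset T_{aa,ab,bb}$, $a<b$, and of the $\PP^1$-bundle $\Gamma_{02,012}$ over $Y_{012}$, taken once on $T_{00,01,22}$ and once on $T_{00,12,22}$. The cocycle $z_2$ is the diagonal of $Y_{012}$ in $T_{00,01,11,12,22}$. This is the shape found, on a different resolution, in \cite[Theorem~5.3]{C}.
\end{ex}

\section{Lifting the cocycles to the cohomology of the special fibre}\label{s4}

A cocycle comes from a cohomology class only if the higher differentials of the Mayer--Vietoris spectral sequence vanish on it. We prove this for $z_i$, with integral coefficients, by comparison with a complex on $P$.

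Consider the ordered set $\mathcal V=\{0<0^+<0^-<1<1^+<1^-<\dots<n\}$, and the divisors $\partial_{c^+}=\{u_c=0\}$ and $\partial_{c^-}=\{u_c=\infty\}$ of $P$. Write a subset of $\mathcal V$ as $\Sigma=L\cup\Sigma'$, where $L\subset[0,n]$ and $\Sigma'$ consists of signed symbols. Let $\partial_{\Sigma'}$ be the intersection of the corresponding divisors, and put $m=|L|-1$. Define
\[
A_L=R\underline\Gamma_{P_L}\La_P[2n]\simeq\La_{P_L}[2m],\qquad K_\Sigma=R\Gamma(P,A_L\otimes\La_{\partial_{\Sigma'}}),
\]
with $K_\Sigma=0$ if $L=\emptyset$. Enlarging supports makes $A$ a diagram, whose transition maps are the Gysin maps. Together with restriction, this makes $K$ a diagram. The spectral sequence of $\Tot K$ has
\[
E_1^{p,q}=\bigoplus_{|\Sigma|=p+1}H^{q+2m}(P_L\cap\partial_{\Sigma'}).
\]
If $\Sigma=\{a_0<c_1^+<a_1<\dots<c_i^+<a_i\}$, then $P_L\cap\partial_{\Sigma'}$ is the point $s_1=\dots=s_i=0$. Let $\zeta_i\in E_1^{2i,-2i}$ have component $1$ at each such $\Sigma$, and $0$ elsewhere.

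\begin{lem}\label{univ}
$\zeta_i$ lifts to $H^0(F^{2i}\Tot K)$.
\end{lem}

\begin{proof}
We have $\rho\zeta_i=0$, by the two cases in the proof of Theorem~\ref{cocycle}. Adding a signed symbol to $\Sigma$ gives the empty intersection, or two equal terms with opposite signs. Adding an element of $[0,n]$ gives the difference of the classes of two points on a line. It is therefore enough to show that $E_2^{p,q}=0$ for $p+q\ne0$.

Fix $L$ and let $\Sigma'$ vary. The resulting complex $\bigoplus H^*(P_L\cap\partial_{\Sigma'})$ is a tensor product of $m$ complexes, one for each coordinate $s_j$. In each factor, the $H^2$ part is $\La$, placed at $\Sigma'=\emptyset$. The $H^0$ part is the augmented cochain complex of two disjoint simplices, with cohomology $\La$ at $|\Sigma'|=1$. So the cohomology of the tensor product is concentrated in the bidegrees $|\Sigma'|=r$, $q=-2r$. This cohomology is the $E_2$-term of a spectral sequence converging to $H^{*+2m}_c(G_L)=H_{-*}(G_L)$, where $G_L=P_L\cap{\bf G}_m^n$. Hence the term of bidegree $(r,-2r)$ is $H_r(G_L)$, functorially in $L$.

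In the coordinates $u_c/u_{c-1}$ we have $G_L=\Ker({\bf G}_m^L\to{\bf G}_m)$. So $H_r(G_L)=\bigwedge^rV_L$, with $V_L=\Ker(\La^L\to\La)$. Thus $E_2^{p,q}=0$ for $q$ odd or positive, and $E_2^{p,-2r}$ is the cohomology in degree $p-r$ of the \v Cech complex of $L\mapsto\bigwedge^rV_L$. This complex vanishes for $r>n$. For $1\le r\le n$, use the exact sequences
\[
0\to{\textstyle\bigwedge^r}V_L\to{\textstyle\bigwedge^r}\La^L\to{\textstyle\bigwedge^{r-1}}V_L\to0 .
\]
The \v Cech complex of the middle term is a direct sum, over the $r$-element subsets $J$, of complexes with one copy of $\La$ for each $L\supset J$. These are acyclic since $J\ne[0,n]$. By induction on $r$, the \v Cech complex of $\bigwedge^rV_L$ has cohomology only in degree $r$. So $E_2^{p,-2r}=0$ unless $p=2r$.
\end{proof}

Put $B_L=R\underline\Gamma_{W_L}\La_{T_{\hat L}}[2d]$, a complex supported on $D$. By Lemma~\ref{geom}(ii), restriction and enlargement of supports make $B$ a diagram.

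\begin{lem}\label{glue}
There is a morphism $u^*A\to B$ in the derived category of diagrams of sheaves on $D$, whose component at $L$ is $\cl(W_L)$.
\end{lem}

\begin{proof}
For $L\subset L'$,
\[
\Hom(u^*A_L,B_{L'}[r])=H^{2(d-m)+r}_{W_{L'}\cap u^{-1}P_L}(T_{\hat L'}).
\]
By Lemma~\ref{geom}(i) the support has dimension $d-|L'\sm L|$, hence codimension $d-m$ in $T_{\hat L'}$. So the group vanishes for $r<0$. Morphisms of diagrams are computed by the spectral sequence with
\[
E_1^{s,r}=\prod_{L_0\subsetneq\dots\subsetneq L_s}\Hom(u^*A_{L_0},B_{L_s}[r]).
\]
By the vanishing just proved, they are the families of morphisms $u^*A_L\to B_L$ that commute with the transition maps in the ordinary derived category. For $L'=L\cup\{c\}$ the two composites $u^*A_L\to B_{L'}$ are the classes of $T_{(c,c)}\cdot[W_L]$ and of $u^*P_L\cdot[W_{L'}]$. They agree by Lemma~\ref{geom}(ii).
\end{proof}

\begin{prop}\label{lift}
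$\cl(z_i)$ lifts to a class $\xi_i\in H^{2d}_D(T,F^{2i}\La_T)$.
\end{prop}

\begin{proof}
Define $\phi:[0,n]^2\to\mathcal V$ by $\phi(a,a)=a$, and by $\phi(c,e)=c^+$, $\phi(e,c)=c^-$ for $c<e$. Write $\sigma=\hat L\cup\sigma'$, with no diagonal vertex in $\sigma'$. By \eqref{bdry}, $u(D\cap T_{\sigma'})\subset\partial_{\phi(\sigma')}$. Pull-back by $u$ and Lemma~\ref{glue} give morphisms of diagrams
\[
K_{\phi(\sigma)}\to R\Gamma(D,B_L\otimes\La_{T_{\sigma'}})\to R\Gamma_D(T,\La_{T_\sigma})[2d].
\]
They send $1\in H^0(P_L\cap\partial_{\phi(\sigma')})$ to the restriction of $\cl(W_L)$ to $T_\sigma$. We obtain a filtered morphism $\Tot K\to R\Gamma_D(T,\La_T)[2d]$.

The chains that $\phi$ maps bijectively onto a set $\{a_0<c_1^+<\dots<c_i^+<a_i\}$ are exactly the alternating ones, and $\phi$ preserves their order. By \eqref{short}, the image of $\zeta_i$ is $\cl(z_i)$. Now apply Lemma~\ref{univ}.
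\end{proof}

\section{The cocycles as powers of the monodromy}\label{s5}

It remains to identify $\Phi(\xi_i)$. We do this by means of a local degree.

Let $|L|=i+1$. The strata of $\tilde T^{(2i+1)}$ over $Y_L^\circ\times Y_L^\circ$ are indexed by the maximal chains $\sigma$ of $L\times L$, and each maps isomorphically onto $Y_L^\circ\times Y_L^\circ$. On each of them, an element of $H^{2d}_D(T,\gr^{2i})$ is $m_\sigma$ times the class of the diagonal, where $m_\sigma$ is a locally constant function on $Y^\circ_L$. View $\sigma$ as a lattice path, and let $\epsilon(\sigma)=\pm1$ be the parity of the number of unit squares between $\sigma$ and the zigzag $\tau(L,L)$. The \emph{degree} of the element is the function
\begin{equation}\label{deg}
\deg=\sum_\sigma\epsilon(\sigma)\,m_\sigma\qquad\text{on }\coprod_{|L|=i+1}Y_L^\circ .
\end{equation}
This also defines the degree of a cochain over the diagonal and of a class in $H^{2d}_D(T,F^{2i}\La_T)$. The zigzag is the only alternating maximal chain, so $\deg z_i=1$.

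\begin{lem}\label{local}
If $\xi\in H^{2d}_D(T,F^{2i}\La_T)$, then $\Phi(\xi)=\sum_{j\ge i}c_j\nu^j$, where $c_i$ restricts to $\deg\xi$.
\end{lem}

\begin{proof}
Write $\Phi(\xi)=\sum c_j\nu^j$ by Lemma~\ref{end}. If we replace $X$ by $X\sm Y_{\ge i}$, then $F^{2i}\La_T$ becomes zero. For $j<i$ the set $Y_{\ge j}\sm Y_{\ge i}$ is dense in $Y_{\ge j}$, so $c_j=0$.

To compute $c_i$ on $V=Y_L^\circ$, remove from $X$ the $Y_c$ with $c\notin L$. The last term of the \v Cech resolution gives $\beta:\La_V[-i]\to\La_Y\to\Psi$. Likewise each maximal chain gives
\[
\beta_\sigma:\La_{V\times V}[-2i]=R\pi_*\La_{T_\sigma}[-2i]\to R\pi_*\La_T\to\Psi\boxtimes\Psi .
\]
The Alexander--Whitney map from $\Tot\La_{Y_I}\boxtimes\Tot\La_{Y_J}$ to $\pi_*\Tot\La_{T_\tau}$ lifts the natural map of constant sheaves. It sends the last term to the chain $\sigma_0$ that increases the first coordinate before the second. So $\beta_{\sigma_0}=\beta\boxtimes\beta$.

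Suppose that $\sigma$ and $\sigma'$ differ by one square. They are the only maximal chains containing $\tau=\sigma\cap\sigma'$, and $T_\tau$ lies over $V\times V$. The coboundary of the section $1$ on $T_\tau$ is $\pm(1_\sigma+1_{\sigma'})$. Hence $\La_{V\times V}\to\pi_*\La_{T_\tau}$ provides a homotopy showing that $\beta_\sigma+\beta_{\sigma'}=0$. Since $\epsilon(\sigma_0)=(-1)^{i(i+1)/2}$, the image of $\xi$ in $H^{2d}_\Delta(\Psi\boxtimes\Psi)$ is $(\deg\xi)\,\kappa$, with
\[
\kappa=(-1)^{i(i+1)/2}(\beta\boxtimes\beta)_*\cl(\Delta_V).
\]

The endomorphism attached to $\kappa$ commutes with $\gamma$ and vanishes outside $V$. By Lemma~\ref{end} it is $\lambda\nu^i$, with $\lambda$ locally constant on $V$. Up to a sign depending only on $i$ and $d$, it is the composite of $\beta$ with its transpose. So it is compatible with \'etale localization and independent of the order of $L$. On the model $x_0\cdots x_i=\varpi$ in $\Af_S^{d+1}$ the stratum $V$ is connected. Hence $\lambda\in\La$ is a constant, the same for all $X$ of relative dimension $d$ over $S$, and one example determines it.

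Let $C$ be the plane cubic $xyz=\varpi(x^3+y^3+z^3)$. It is strictly semistable, and its special fibre is a triangle. Its three classes $b_x$ agree up to sign with a nonzero class $b\in H^1(C_{\bar\eta})$. By (N4), $\nu$ is given on $C$ by the correspondence $-3\,b\times b$. Let $X$ be the product of $\PP^{d-i}$ with the model of $C^i$ obtained by iterating the resolution of \S\ref{s1}. On its cohomology $\gamma=\prod_{j=1}^i(1+\nu_j)$ with $\nu_j^2=0$, so $\nu^i=i!\,\nu_1\cdots\nu_i$. Put ${\bf b}=b\times\dots\times b\in H^i(C^i_{\bar\eta})$. After reordering the odd classes, the correspondence of $\nu^i$ is
\begin{equation}\label{example}
i!\,(-3)^i(-1)^{i(i-1)/2}\,({\bf b}\times{\bf b})\times\cl(\Delta_{\PP^{d-i}}).
\end{equation}
On the other hand, the dual complex of $Y$ is a triangulation of $(S^1)^i$ with $3^ii!$ top simplices, and its projections to the triangle are simplicial. Each top simplex corresponds to a closed stratum $V\simeq\PP^{d-i}$ and gives a generator of $H^i((S^1)^i,\Z)$. So $\beta_*(1)=\pm{\bf b}$ for each of them. The sum of the $3^ii!$ classes $\kappa$ therefore also specializes to \eqref{example}. This class is not torsion, so $\lambda=1$.
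\end{proof}

\begin{thm}\label{main}
Let $X$ be as in {\rm(A)} or {\rm(B)}, and let $0\le i\le d$. The cocycle $z_i$ of \eqref{formula} represents both $[(\gamma-1)^i]\in H^{2d}_D(T,\La)$ and $[N^i]\in H^{2d}_D(T,\La_\Q)$.
\end{thm}

\begin{proof}
The support of $F^{2j}\La_T$ meets $D$ only over $Y_{\ge j}$. So $H^{2d}_D(T,F^{2j}\La_T)$ is a module over $H^0(Y_{\ge j},\La)$. Let $\xi_j$ be the classes of Proposition~\ref{lift}. They have degree $1$, so Lemma~\ref{local} shows that $\Phi(c\,\xi_j)$ is $c\,\nu^j$ plus terms in higher powers of $\nu$. Removing these terms one after another, we find functions $c_j$ with
\[
\Phi\Bigl(\xi_i+\sum_{j>i}c_j\xi_j\Bigr)=\nu^i .
\]
The class in brackets maps to $\cl(z_i)$ in $H^{2d}_D(T,\gr^{2i})$, and to $[\nu^i]$ in $H^{2d}_D(T,\La)$ by Proposition~\ref{iso}. Since $N^i\equiv\nu^i$ modulo $\nu^{i+1}\Q[\nu]$, the same argument applies to $N^i$.
\end{proof}

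The next result gives, for any number of branches, the analogue of the linear conditions in \cite[Theorem~5.3]{C}.

\begin{thm}\label{unique}
Suppose that $k$ is finite, or that we are in case {\rm(B)}. A cocycle $z$ over the diagonal, with rational coefficients, represents $[N^i]\in H^{2d}_D(T,\La_\Q)$ if and only if $\deg z=1$. In that case $\cl(z-z_i)$ is in the image of $\rho$.
\end{thm}

\begin{proof}
The condition is necessary by Lemmas~\ref{end} and~\ref{local}. For the converse, we show that the spectral sequence
\[
E_1^{p,q}=\bigoplus_{|\sigma|=p+1}H^q_{D_\sigma}(T_\sigma,\La_\Q)\Rightarrow H^{p+q}_D(T,\La_\Q)
\]
degenerates at $E_2$. It is enough to show that $E_1^{p,q}$ is pure of weight $q$.

Let $I,J$ be the two projections of $\sigma$. Locally on the target, $\pi:T_\sigma\to Y_I\times Y_J$ is a smooth base change of a proper toric fibration from a smooth toric variety onto an affine space. The direct image of the constant sheaf under such a fibration is, geometrically, a sum of shifted constant sheaves on coordinate subspaces (\cite[Theorem~D]{dCMM}, \cite{dC}). The perverse sheaf ${}^pH^r(R\pi_*\La_\Q)$ is pure of weight $r$ and decomposes according to supports (\cite{BBD}, \cite{MS}). It is therefore a sum of shifted pure local systems on smooth proper varieties $Y_{I'}\times Y_{J'}$. Each of these meets $\Delta$ in the smooth variety $Y_{I'\cup J'}$. By the Gysin isomorphism, $H^s_\Delta({}^pH^r)$ is pure of weight $r+s$. This proves the purity of $E_1^{p,q}$.

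Consequently $\cl(z)$ lifts to $H^{2d}_D(T,F^{2i}\La_T)\otimes\Q$. If $\deg z=1$, this lift can replace $\xi_i$ in the proof of Theorem~\ref{main}. Finally, two representatives of the same class agree in $E_\infty=E_2$.
\end{proof}

\section{Change of the resolution}\label{s6}

We now pass to other models of the product. The independence of Kato's conjecture from the model is due to Consani and Kim \cite{CK}; here we need a form of it with integral Chow groups.

Let $Z'\to X\times_SX$ be proper (projective in case (B)) and an isomorphism outside the special fibre. Assume that $Z'$ is regular, and that its reduced special fibre $T'$ is a normal crossings divisor whose strata $T'_\sigma$ are smooth over $k$. The components may have any multiplicities.

\begin{thm}\label{anymodel}
For $i\ge1$ there is a cocycle $z'_i\in\bigoplus_{|\sigma|=2i+1}CH^{d-i}(T'_\sigma)$, independent of $\ell$, with the following property. It represents classes in $H^{2d}(T',\La)$ and $H^{2d}(T',\La_\Q)$ that have the same specializations to the generic fibre as $[\nu^i]$ and $[N^i]$.
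\end{thm}

\begin{proof}
Let $g:Z''\to Z'$ be a morphism of such models. Choose $\phi$ with $g(T''_w)\subset T'_{\phi(w)}$ for every component. This defines a filtered pull-back $g^*$ on \v Cech complexes, and a pull-back on the complexes of Chow groups. These maps are compatible with cycle classes and specialization. So Theorem~\ref{main} implies the assertion for every model that dominates $Z$. In what follows we allow disconnected smooth divisors as components; this does not change the complexes.

\emph{Step 1. Blowing up double intersections repeatedly makes $Z'$ dominate $Z$.} This is the usual principalization of monomial ideals (compare \cite{G}). We must make each ideal $(x_{\le a},y_{\le b})$ invertible. Let $e_v$ be the order of $x_{\le a}/y_{\le b}$ along $T'_v$. The ideal is invertible unless there is a pair with $T'_v\cap T'_w\ne\emptyset$ and $e_v>0>e_w$. Choose such a pair with $e_v-e_w$ maximal, and blow up $T'_v\cap T'_w$. This separates the pair. The exceptional divisor has order $e_v+e_w$, strictly between $e_w$ and $e_v$. Any divisor that meets it met both $T'_v$ and $T'_w$, so every new pair has a difference smaller than the maximum. The process therefore terminates.

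\emph{Step 2. The assertion descends along the blow-up $g:Z''\to Z'$ of $B=T'_1\cap T'_2$.} Let $E$ be the exceptional divisor, and take $\phi(E)=1$. Let $H$ denote either Chow groups or cohomology. Consider $g^*$ on the \v Cech complexes of the groups $H$ of the strata. We claim that it is injective, and that its cokernel is exact in degrees $\ge1$.

Fix a set $\sigma$ of indices other than $1,2,E$, and put $B_\sigma=B\cap T'_\sigma$, $E_\sigma=E\cap T''_\sigma$. Adding some of the indices $1,2$ to $\sigma$ gives the strata $T'_\sigma$, $T'_{\sigma1}$, $T'_{\sigma2}$, $B_\sigma$ of $T'$. Adding some of $1,2,E$ gives on $T''$
\[
T''_\sigma=\mathrm{Bl}_{B_\sigma}T'_\sigma,\quad T''_{\sigma1}\simeq T'_{\sigma1},\quad T''_{\sigma2}\simeq T'_{\sigma2},\quad E_\sigma,\quad T''_{\sigma1E}\simeq B_\sigma\simeq T''_{\sigma2E}.
\]
Thus $g^*$ is injective, and the part of the cokernel indexed by $\sigma$ is
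\[
H(T''_\sigma)/H(T'_\sigma)\to H(E_\sigma)\xrightarrow{s^*}H(B_\sigma).
\]
Here $s$ is the section $T''_{\sigma1E}$ of the $\PP^1$-bundle $E_\sigma\to B_\sigma$. The first map is, up to sign, $\alpha\mapsto\alpha|_{E_\sigma}-g^*s^*(\alpha|_{E_\sigma})$. The blow-up formula says that restriction identifies $H(T''_\sigma)/H(T'_\sigma)$ with $H(E_\sigma)/g^*H(B_\sigma)$. So the sequence is short exact if $\sigma\ne\emptyset$. For $\sigma=\emptyset$ the first term is absent, and the only cohomology is in degree $0$. Filtering by $|\sigma|$ proves the claim.

Now let $z''$ be the cocycle on $T''$, and let $\xi''\in H^{2d}(F^{2i}\La_{T''})$ be a lift of $\cl(z'')$ with the required specialization. By the claim for Chow groups, $z''=g^*z'+\rho y$ with $\rho z'=0$. Subtract from $\xi''$ the image of $\cl(y)$ under the connecting map from $H^{2d-1}(\gr^{2i-1})$. This does not change its class in $H^{2d}(T'')$, and makes it a lift of $g^*\cl(z')$.

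Let $Q$ be the filtered cone of $g^*:R\Gamma(T')\to R\Gamma(T'')$. By the claim, $E_2^{p,q}(Q)=0$ for $p\ge1$. It follows, by descending induction on $p\ge0$, that $H^*(F^{p+1}Q)\to H^*(F^pQ)$ is zero. Indeed, a class in the source comes from $F^{p+2}Q$ after subtracting the boundary of a class in $H^*(\gr^pQ)$. The image of $\xi''$ in $H^{2d}(F^{2i}Q)$ comes from $F^{2i+1}Q$, so it vanishes. Hence $\xi''=g^*\xi'$ for some $\xi'\in H^{2d}(F^{2i}\La_{T'})$. As $g^*$ is injective on $E_1$, the class $\xi'$ lifts $\cl(z')$. The same argument, with the same $z'$, applies with rational coefficients.
\end{proof}

\section{The correspondence diagram and an arithmetic consequence}\label{s7}

In \cite{C} the cycles are determined by a diagram on the $E_1$-terms of the weight spectral sequences. We check here that $z_i$ satisfies this requirement as well.

The $E_1$-term of $X$ contains one copy of $H^*(Y_I)$ in each of the weights $|I|-1,|I|-3,\dots,1-|I|$. Let $\mathsf N$ be the operator that maps each copy identically to the next one, and the last copy to zero. The $E_1$-term of $Z$ has the same form. By \eqref{chart}, the three other maps of the diagram \cite[(2.1)]{C} are as follows.

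The map $p_1^*$ is the sum of the pull-backs $H^*(Y_I)\to H^*(T_\tau)$, over the chains $\tau$ that $p_1$ maps bijectively onto $I$. The map $p_{2*}$ is the analogous sum of push-forwards. Both preserve weights. The product with a cochain $z$ on $\tilde T^{(2i+1)}$ is the one defined in Bloch's appendix to \cite{C}, and lowers weights by $2i$. For $\sigma=\{w_0<\dots<w_{2i}\}$ and $\alpha\in H^*(T_\tau)$, the product $z_\sigma*\alpha$ is zero unless $w_{2i}\in\tau$ and all smaller elements of $\tau$ lie in $\sigma$. In that case call these smaller elements $w_{b_1},\dots,w_{b_h}$, and put
\[
\tau'=(\sigma\cup\tau)\sm\{w_{b_1},\dots,w_{b_h}\}.
\]
Then $z_\sigma*\alpha$ is $(-1)^{b_1+\dots+b_h}$ times the push-forward to $T_{\tau'}$ of the product of the restrictions of $z_\sigma$ and $\alpha$ to $T_{\sigma\cup\tau}$. All these maps are induced by algebraic correspondences.

\begin{thm}\label{E1}
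$p_{2*}\circ\bigl((-1)^iz_i*{}\bigr)\circ p_1^*=\mathsf N^i$, as matrices of correspondences with integer coefficients modulo rational equivalence.
\end{thm}

\begin{proof}
A pair $(\sigma,\tau)$ as above contributes to the entry $(I,I')$ when $p_1:\tau\to I$ and $p_2:\tau'\to I'$ are bijective. Let $t=|\tau\sm\sigma|$, so that $|I|=h+1+t$ and $|I'|=2i+1-h+t$. The contribution is the push-forward of a class on $D_{\sigma\cup\tau}$ of dimension
\[
d-i-t=d+1-\tfrac12(|I|+|I'|).
\]
It is supported on the diagonal of $Y_{I\cup I'}$, which has dimension $d+1-|I\cup I'|$. So it vanishes unless $I=I'$, which forces $h=i$ and $|I|>i$. In that case it is determined by its restriction over $Y_I^\circ$. We may thus remove the $Y_c$ with $c\notin I$, and assume $\sigma,\tau\subset I\times I$.

Let $L=\{a_0<\dots<a_i\}$ be the base of $\sigma$. The chain $\tau$ has $i+1$ elements up to $(a_i,a_i)$, so $L$ consists of the first $i+1$ elements of $I$. Hence $\sigma=\tau(L,L)$ and $(z_i)_\sigma=[\Gamma_{L,L}]$. For $i>0$, surjectivity of $p_2$ on $\tau'$ forces $(a_0,a_0)\in\tau'$, so that $(a_0,a_0)\notin\tau$. Surjectivity of $p_1$ on $\tau$ then forces $(a_0,a_1)\in\tau$, hence $(a_1,a_1)\in\tau'$, and so on. Thus $b_j=2j-1$, and the sign is $(-1)^i$. The elements of $\tau$ above $(a_i,a_i)$ map bijectively onto $I\sm L$ under both projections, so they are diagonal.

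There is therefore exactly one contribution, namely $(-1)^i$ times the push-forward of $\prod_{c\in I\sm L}T_{(c,c)}\cdot[\Gamma_{L,L}]$. For $c>a_i$ and $e\ne c$, the divisor $T_{(c,e)}$ misses $\Gamma_{L,L}$: either $(c,e)$ is not comparable with $(a_i,a_i)$, or \eqref{bdry} applies. So $T_{(c,c)}$ cuts out $Y_c\cap Y_L$ on $\Gamma_{L,L}\simeq Y_L$, and the push-forward is the diagonal of $Y_I$.
\end{proof}

\begin{rem}
The sign agrees with the normalization $N=-\frac1{2\pi\sqrt{-1}}\log\gamma$ used in \cite{C}. For curves, $-z_1$ satisfies the equation given for the small resolution in \cite[Remark~4.3]{C}.
\end{rem}

We conclude with the arithmetic case, in which the lifting of $[N^i]$ to the special fibre was conditional in \cite[\S6]{C} on the monodromy--weight conjecture.

\begin{cor}
Let $k$ be finite. The correspondence $N^i$ is the specialization of a Frobenius invariant class in $H^{2d}(T,\Q_\ell(d-i))$ represented by $z_i$. If $N^i\ne0$ on $H^*(X_{\bar\eta},\Q_\ell)$, then the class of $z_i$ in \eqref{group} is not zero.
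\end{cor}

\begin{proof}
With twists restored, $\Phi$ is Galois equivariant and $N^i:\Psi\to\Psi(-i)$ is invariant. By Proposition~\ref{iso}, $[N^i]$ is invariant, and Theorem~\ref{main} gives the first assertion. If $z_i$ vanishes in \eqref{group}, the image of $[N^i]$ lies in $F^{2i+1}H^{2d}(T,\Q_\ell(d-i))$. This space has negative weights, so the image is zero, and then $N^i=0$ on cohomology.
\end{proof}

\end{document}
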